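\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[headings]{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\sym}{\mathfrak{S}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{A short proof that symmetric shifted ideals have linear quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of the theorem of Biermann, de Alba, Galetto,
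  Murai, Nagel, O'Keefe, R\"omer and Seceleanu that symmetric shifted
  ideals have linear quotients. It suffices to sort the generators by
  their largest exponent and the last position where it occurs. We
  also read off the (equivariant) graded Betti numbers of these ideals
  directly from the Koszul complex.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Explicit formulas for graded Betti numbers are known for only a few
large families of monomial ideals, the model case being the stable
ideals of Eliahou and Kervaire \cite{EK}. Biermann et al.\ \cite{BDG}
found a counterpart of this family among the ideals fixed by the
symmetric group. The purpose of this note is to give simpler proofs of
their main results.

We begin with notation. Fix a field $\Bbbk$, and let $\sym_n$ permute
the variables of $S=\Bbbk[x_1,\dots,x_n]$. Put $[n]=\{1,\dots,n\}$,
$x^a=x_1^{a_1}\cdots x_n^{a_n}$, $|a|=a_1+\dots+a_n$, and
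$x_F=\prod_{i\in F}x_i$ for $F\subset[n]$. The set of minimal monomial
generators of a monomial ideal $I$ is denoted by $G(I)$. We leave
aside the trivial case $I=S$.

\begin{definition}[{\cite[Definition 1.1]{BDG}}]
  An $\sym_n$-fixed monomial ideal $I\subset S$ is \textbf{symmetric
    shifted} if
  \begin{equation}
    \label{eq:shift}
    x^a\in I \ \text{ and }\ a_i<a_j=\max\{a_1,\dots,a_n\}
    \quad\Longrightarrow\quad x^ax_i/x_j\in I.
  \end{equation}
  It is \textbf{symmetric strongly shifted} if the conclusion holds
  whenever $x^a\in I$ and $a_i<a_j$.
\end{definition}

In \cite{BDG} these conditions are stated for
$a_1\leq\dots\leq a_n$, with $j=n$ in \eqref{eq:shift}. The two forms
agree after a permutation of the variables. We prove the following
results of \cite{BDG}.

\begin{itemize}
\item[(1)] Symmetric shifted ideals have linear quotients (Theorem
  \ref{thm:main}), and their graded Betti numbers are sums of binomial
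  coefficients indexed by $G(I)$ (Corollary \ref{cor:betti}).
\item[(2)] The $\Bbbk[\sym_n]$-modules $\Tor_i(I,\Bbbk)_{i+d}$ are
  built from explicit induced modules (Theorem \ref{thm:equivariant}).
\item[(3)] The graded Betti numbers have a closed formula in terms of
  the $\sym_n$-orbits of generators (Corollary \ref{cor:partitions}).
\end{itemize}

The proof of (1) in \cite{BDG} orders the generators lexicographically
twice, first by partition and then within each orbit. It relies on an
existence and uniqueness statement for a distinguished divisor of each
partition in $I$ \cite[Lemma 2.7]{BDG}, followed by a separate analysis
of generators in one orbit. We sort the generators instead by the
single number
$$w(x^a)=\max_k\,(na_k+k),$$
breaking ties arbitrarily. Since the weight $w$ of a least common
multiple is the larger of the two weights, the difficult inclusion in
the computation of the colon ideals becomes immediate, and neither
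step is needed.

For (2) and (3), the authors of \cite{BDG} filter $I$ by auxiliary
modules, decompose these, and apply Galetto's equivariant resolution
of squarefree Veronese ideals \cite{Ga}. We use one filtration of the
Koszul complex and the exactness of the chain complex of a simplex.
Statement (2) needs a small correction: the direct sum decomposition
in \cite[Theorem 6.2]{BDG} holds if $\operatorname{char}\Bbbk$ is zero
or exceeds $n$, while over an arbitrary field it holds up to
filtration. Example \ref{ex:modular} shows that the direct sum can
fail in every positive characteristic.

Several related results have appeared since \cite{BDG} was written.
Raicu \cite{Ra} computed $\operatorname{Ext}$ modules of all
$\sym_n$-fixed monomial ideals, and deduced that those with a linear
resolution are the symmetric shifted ideals generated in one degree.
Murai and Raicu \cite{MR} described $\Tor$ for all $\sym_n$-fixed
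monomial ideals, up to filtration, by hook Specht modules and the
homology of certain simplicial complexes. Their filtration of the
Koszul complex involves all the exponents of a multidegree. Ours is
in the same spirit, but involves only the largest one. Zoromski
\cite{Zo}, starting from the order of \cite{BDG}, found bases of
monomial cycles for the Koszul homology of quotients by symmetric
shifted ideals. Mantero \cite{Man} proved independently of \cite{BDG}
that symbolic powers of linear star configurations have linear
quotients. None of these results is used below.

Section \ref{sec:weights} introduces the weight, and Section
\ref{sec:quotients} proves (1). Section \ref{sec:star} recalls the
application to star configurations. Section \ref{sec:equivariant}
proves (2) and (3), and Section \ref{sec:further} compares our
argument with the classical one for stable ideals.

\section{Weights of monomials}
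\label{sec:weights}

Let $u=x^a$. The numbers $na_k+k$ with $k\in[n]$ are distinct modulo
$n$, so their maximum $w(u)$ is attained at exactly one index, which
we call $\tp(u)$. It is the last position at which $u$ has its largest
exponent. Clearly
\begin{equation}
  \label{eq:lcm}
  w(\lcm(u,v))=\max\{w(u),w(v)\}.
\end{equation}
In particular, $w(v)\leq w(u)$ if $v$ divides $u$. Define
$$C(u)=\{i\in[n]: w(x_iu)=w(u)\}.$$
With $j=\tp(u)$, we have $i\in C(u)$ if and only if
$n(a_i+1)+i\leq na_j+j$, so
\begin{equation}
  \label{eq:C}
  C(u)=\{i: a_i\leq a_j-2\}\cup\{i: a_i=a_j-1,\ i<j\}.
\end{equation}
Thus $C(u)$ indexes the set of variables with the same name in
\cite[\S 3]{BDG}.

\begin{lemma}
  \label{lem:exchange}
  Let $u$ be a monomial in a symmetric shifted ideal $I$, let
  $j=\tp(u)$, and let $i\in C(u)$. Then $ux_i/x_j\in I$ and
  $w(ux_i/x_j)<w(u)$.
\end{lemma}

\begin{proof}
  Write $u=x^a$. By \eqref{eq:C} we have $a_i<a_j$, so $ux_i/x_j\in I$
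  by \eqref{eq:shift}. The weight of $ux_i$ is $w(u)=na_j+j$. It is
  attained only at the index $j$, so dividing by $x_j$ lowers it.
\end{proof}

\section{Ordering by weight gives linear quotients}
\label{sec:quotients}

Recall from \cite{HT} that $I$ has \textbf{linear quotients} if $G(I)$
can be listed so that, for each $u\in G(I)$, the ideal $J$ generated by
the predecessors of $u$ has $J:u$ generated by variables.

\begin{theorem}[{cf.\ \cite[Theorem 3.2]{BDG}}]
  \label{thm:main}
  Let $I$ be a symmetric shifted ideal, and list $G(I)$ in any order
  of weakly increasing weight. If $u\in G(I)$ and $J$ is generated by
  the predecessors of $u$, then
  $$J:u=(x_i: i\in C(u)).$$
  In particular, $I$ has linear quotients.
\end{theorem}

\begin{proof}
  Let $i\in C(u)$ and $j=\tp(u)$. By Lemma \ref{lem:exchange}, the
  monomial $ux_i/x_j$ is a multiple of a generator of weight less than
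  $w(u)$. Hence $ux_i/x_j\in J$, and so $x_i\in J:u$.

  Conversely, $J:u$ is generated by the monomials $\lcm(u,v)/u$, where
  $v$ precedes $u$. Since $v$ does not divide $u$, such a monomial is
  divisible by a variable $x_i$. Then $x_iu$ divides $\lcm(u,v)$,
  which has weight $w(u)$ by \eqref{eq:lcm}. Hence $i\in C(u)$.
\end{proof}

\begin{example}
  Let $n=4$ and $u=x_1^2x_2^3x_3$. The numbers $4a_k+k$ are
  $9,14,7,4$, so $w(u)=14$. All but the second stay below $14$ when
  increased by $4$. The colon ideal at $u$ is therefore
  $(x_1,x_3,x_4)$ in every symmetric shifted ideal with $u\in G(I)$.
  Compare entry 17 of \cite[Table 1]{BDG}.
\end{example}

The Betti numbers now follow from the general formula for ideals with
linear quotients \cite{HT,SV}. We include a direct proof, because its
method is used again in Section \ref{sec:equivariant}. Let $V$ be the
vector space with basis $e_1,\dots,e_n$, and let $e_F$ be the exterior
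product of the $e_i$ with $i\in F$, in increasing order. The Koszul
complex $K(M)=M\otimes_\Bbbk\bigwedge V$ of an $S$-module $M$, with
differential $\partial$, has homology $\Tor(M,\Bbbk)$. We use the
following consequence of the long exact homology sequence. If $K'$ is
a subcomplex of $K$ and $H(K/K')$ is spanned by images of cycles of
$K$, then
\begin{equation}
  \label{eq:ses}
  0\longrightarrow H(K')\longrightarrow H(K)\longrightarrow H(K/K')
  \longrightarrow 0
\end{equation}
is exact.

\begin{corollary}[{cf.\ \cite[Corollary 3.4]{BDG}}]
  \label{cor:betti}
  The graded Betti numbers of a symmetric shifted ideal $I$ are
  $$\beta_{i,i+d}(I)=\dim_\Bbbk\Tor_i(I,\Bbbk)_{i+d}
  =\sum_{u\in G(I),\ \deg u=d}\binom{|C(u)|}{i}.$$
\end{corollary}

\begin{proof}
  Take $u$ and $J$ as in Theorem \ref{thm:main}, and let $j=\tp(u)$.
  The module $(J+(u))/J$ is generated by $u$, with annihilator
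  $(x_s:s\in C(u))$. Its Koszul homology therefore has as a basis the
  classes of $u\otimes e_F$ with $F\subset C(u)$. In $K(S)$ consider
  the cycle
  $$\partial\big((u/x_j)\otimes e_j\wedge e_F\big)
  =u\otimes e_F+\sum_{s\in F}\pm\,(ux_s/x_j)\otimes e_j\wedge
  e_{F\setminus\{s\}}.$$
  We saw above that each $ux_s/x_j$ lies in $J$, so this is a cycle of
  $K(J+(u))$ lifting $u\otimes e_F$. By \eqref{eq:ses}, adjoining $u$
  to $J$ adds $\binom{|C(u)|}{i}$ to $\beta_{i,i+\deg u}$ for each
  $i$, and changes no other Betti number.
\end{proof}

\section{Star configurations}
\label{sec:star}

The motivating examples in \cite{BDG} are the ideals
$$I_{n,c}^{(m)}=\bigcap_{B\subset[n],\ |B|=c}(x_i:i\in B)^m,$$
the symbolic powers of monomial star configurations. Theorem
\ref{thm:main} and Corollary \ref{cor:betti} apply to them by the next
statement. Its proof in \cite{BDG} is already short, and we give a
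variant for completeness.

\begin{proposition}[{\cite[Theorem 4.3]{BDG}}]
  The ideals $I_{n,c}^{(m)}$ are symmetric strongly shifted.
\end{proposition}

\begin{proof}
  A monomial $x^a$ lies in $I_{n,c}^{(m)}$ exactly when
  $\sum_{k\in B}a_k\geq m$ for every $c$-subset $B$, and this condition
  is symmetric. Suppose it holds and $a_i<a_j$. Passing to
  $x^ax_i/x_j$ lowers the sum over $B$ only if $j\in B$ and
  $i\notin B$. In that case the new sum is at least the old sum over
  $(B\setminus\{j\})\cup\{i\}$, because $a_j-1\geq a_i$. So it is still
  at least $m$.
\end{proof}

\section{Equivariant Betti numbers}
\label{sec:equivariant}

We first describe the representations that occur. Let $\delta$ be the
antiderivation of $\bigwedge V$ with $\delta(e_i)=1$ for all $i$. For
$\emptyset\neq T\subset[n]$, let $V_T$ be the span of the $e_t$ with
$t\in T$. The complex $(\bigwedge V_T,\delta)$ is exact, since
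$\delta(e_t\wedge y)=y-e_t\wedge\delta y$. Its space of $l$-cycles
$$Z_l(T)=\delta\big(\textstyle\bigwedge^{l+1}V_T\big)$$
thus has dimension $\binom{|T|-1}{l}$. If $|T|=r+l$ with $r\geq1$, then
$Z_l(T)$ is the Specht module of the hook $(1^l,r)$. Indeed,
antisymmetrization embeds $\bigwedge^lV_T$ in the permutation module on
$l$-tuples of distinct elements of $T$, and sends
$\delta(e_{t_0}\wedge\dots\wedge e_{t_l})$ to the polytabloid with first
column $t_0,\dots,t_l$.

As in \cite{BDG}, let $\Lambda(I)$ be the set of
$\lambda=(\lambda_1\leq\dots\leq\lambda_n)$ with $x^\lambda\in G(I)$.
For such a $\lambda$, let $p=p(\lambda)$ be the number of entries that
are at most $\lambda_n-2$, and let $r=r(\lambda)$ be the number equal to
$\lambda_n$. For $k,l\geq0$ define
\begin{equation}
  \label{eq:W}
  W^\lambda_{k,l}=\bigoplus_{(P,m,A,T)}
  \Bbbk m\otimes\Bbbk e_A\otimes Z_l(T),
\end{equation}
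with the natural action of $\sym_n$. Here $P$ is a $p$-subset of $[n]$,
$m$ is a monomial in the variables indexed by $P$ whose exponents are a
rearrangement of $\lambda_1,\dots,\lambda_p$, $A$ is a $k$-subset of
$P$, and $T$ is an $(r+l)$-subset of $[n]\setminus P$. Grouping the
summands by $P$ gives
$$W^\lambda_{k,l}\cong\Ind_{\sym_p\times\sym_{n-p}}^{\sym_n}
\Big(\big(M\otimes\textstyle\bigwedge^kV_{[p]}\big)\boxtimes
U_{n-p}^{(1^l,r)}\Big),$$
where $M$ is the permutation module on the rearrangements of
$\lambda_1,\dots,\lambda_p$, and $U_{n-p}^{(1^l,r)}$ is induced from the
hook Specht module of $\sym_{r+l}$ and the trivial module of
$\sym_{n-p-r-l}$. These are the modules in \cite[Theorem 6.2]{BDG},
where $\bigwedge^kV_{[p]}$ is written $U_p^{(1^k)}$.

\begin{theorem}
  \label{thm:equivariant}
  Let $I$ be a symmetric shifted ideal. Then $\Tor_i(I,\Bbbk)_{i+d}$
  has a filtration by $\Bbbk[\sym_n]$-submodules with associated graded
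  module
  \begin{equation}
    \label{eq:sum}
    \bigoplus_{\lambda\in\Lambda(I),\ |\lambda|=d}\ \
    \bigoplus_{k+l=i}W^\lambda_{k,l}.
  \end{equation}
  If $\operatorname{char}\Bbbk$ is zero or exceeds $n$, then
  $\Tor_i(I,\Bbbk)_{i+d}$ is isomorphic to \eqref{eq:sum}.
\end{theorem}

\begin{proof}
  The last claim follows from the first by Maschke's theorem. Let
  $K=K(I)$. For a multidegree $b\neq0$, let $h$ be the largest entry of
  $b$ and let $T=\{t:b_t=h\}$. Writing $e_F$ for
  $(x^b/x_F)\otimes e_F$ identifies $K_b$ with the subcomplex of
  $(\bigwedge V,\delta)$ spanned by the $e_F$ with $x^b/x_F\in I$. Let
  $K_b^k$ be spanned by those $e_F$ with $|F\setminus T|\leq k$. The
  subcomplexes $K^k=\bigoplus_bK_b^k$ form an $\sym_n$-stable filtration
  of $K$.

  We first compute the homology of the quotients. Let
  $A\subset[n]\setminus T$ with $x^b/x_A\in I$. Because $I$ is an
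  $\sym_n$-fixed ideal, there is an integer $l=l(b,A)$ with
  $0\leq l\leq|T|$ such that, for $E\subset T$,
  $$x^b/(x_Ex_A)\in I\iff|E|\leq l.$$
  So $K_b^k/K_b^{k-1}$ is the direct sum, over such $A$ of size $k$, of
  the truncated complexes $(\bigwedge^{\leq l}V_T)\wedge e_A$, with
  $\delta$ acting on the first factor. The homology of this summand is
  $Z_l(T)\wedge e_A$, in homological degree $k+l$. It is nonzero exactly
  when $l<|T|$, and we then call $(b,A)$ \textbf{critical}.

  Next we lift these classes. Let $(b,A)$ be critical, and let
  $E\subset T$ have size $l+1$. We claim that the cycle
  $$\delta(e_E\wedge e_A)=\delta(e_E)\wedge e_A\pm e_E\wedge\delta(e_A)$$
  lies in $K_b^k$. The first term does by the definition of $l$. For
  the second, choose $j\in E$. The monomial
  $u=x^b/(x_{E\setminus\{j\}}x_A)\in I$ has its largest exponent $h$ at
  $j$, and a smaller one at each $s\in A$. Hence
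  $x^b/(x_Ex_{A\setminus\{s\}})=ux_s/x_j\in I$ by \eqref{eq:shift}, and
  the second term lies in $K_b^{k-1}$. By \eqref{eq:ses}, the modules
  $H(K^k)$ form a filtration of $\Tor(I,\Bbbk)$ with quotients
  $H(K^k/K^{k-1})$.

  It remains to match critical pairs with the summands in
  \eqref{eq:W}. Let $(b,A)$ be critical, choose $E\subset T$ of size
  $l$, and put $u=x^b/(x_Ex_A)\in I$. The largest exponent $h$ of $u$
  occurs exactly at the indices $j\in T\setminus E$, and for these
  $u/x_j\notin I$. If $u/x_s$ were in $I$ for some other $s$, then
  \eqref{eq:shift} would give $u/x_j\in I$. So $u$ is a minimal
  generator, in the orbit of some $x^\lambda$ with
  $\lambda\in\Lambda(I)$, $\lambda_n=h$ and $r(\lambda)=|T|-l$. Let $P$
  be the set of positions where $u$ has exponent at most $h-2$, and let
  $m$ be the part of $u$ in these variables. Then $\lambda$, $P$ and
  $m$ do not depend on $E$, we have $A\subset P$ and
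  $T\cap P=\emptyset$, and
  \begin{equation}
    \label{eq:b}
    x^b=m\,x_A\,x_T\,(x_{[n]\setminus P})^{h-1}.
  \end{equation}
  Conversely, given $\lambda\in\Lambda(I)$ and an index $(P,m,A,T)$ in
  \eqref{eq:W}, define $b$ by \eqref{eq:b} with $h=\lambda_n$. Then $b$
  is largest exactly on $T$, and $x^b/(x_Ex_A)$ is a permutation of the
  minimal generator $x^\lambda$ for each $l$-subset $E\subset T$. Hence
  $l(b,A)=l<|T|$. The two constructions are mutually inverse, commute
  with $\sym_n$, and satisfy $|b|=|\lambda|+k+l$. Therefore
  $H_{k+l}(K^k/K^{k-1})_{k+l+d}$ is the direct sum of the
  $W^\lambda_{k,l}$ with $\lambda\in\Lambda(I)$ and $|\lambda|=d$.
\end{proof}

Taking dimensions in \eqref{eq:W} gives the closed formula, over any
field.

\begin{corollary}[{cf.\ \cite[Corollary 5.7]{BDG}}]
  \label{cor:partitions}
  For a symmetric shifted ideal $I$,
  $$\beta_{i,i+d}(I)=\sum_{\lambda\in\Lambda(I),\ |\lambda|=d}\
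  \sum_{k+l=i}\frac{p!}{t_0!\,t_1!\cdots}
  \binom np\binom pk\binom{n-p}{r+l}\binom{r+l-1}{l},$$
  where $p=p(\lambda)$, $r=r(\lambda)$, and $t_s$ is the number of
  times $s$ occurs among $\lambda_1,\dots,\lambda_p$. \qed
\end{corollary}

The filtration in Theorem \ref{thm:equivariant} cannot be replaced by
a direct sum over every field.

\begin{example}
  \label{ex:modular}
  Let $\operatorname{char}\Bbbk=q>0$, $n=q+1$ and
  $I=(x_1,\dots,x_n)^{2q}$. Let $\Gamma$ be the group generated by the
  cycle $(1\ 2\ \cdots\ q)$. For $|b|=2q+1$ we have
  $K(I)_b=\bigwedge^{\leq1}V_{\supp b}$, so
  $\Tor_1(I,\Bbbk)_b=Z_1(\supp b)$. If $\Gamma$ fixes $b$, then
  $b_n\equiv1\pmod q$, and $\supp b$ is $\{n\}$ or $[n]$. Accordingly,
  $Z_1(\supp b)$ is zero or has the basis $e_1-e_n,\dots,e_q-e_n$, which
  $\Gamma$ permutes freely. The other multidegrees lie in free orbits.
  Thus $\Tor_1(I,\Bbbk)_{2q+1}$ is a free $\Bbbk[\Gamma]$-module. As
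  $\Bbbk[\Gamma]$ is local, every direct summand is free and has
  dimension divisible by $q$. But for
  $\lambda=(1,1,2^{q-1})\in\Lambda(I)$, the summand $W^\lambda_{0,1}$ of
  \eqref{eq:sum} has dimension $q^2-1$.
\end{example}

\section{Further considerations}
\label{sec:further}

\subsection*{Stable ideals}
Draw $x^a$ as a diagram with $a_k$ boxes in column $k$, and give the
box in row $s$ and column $k$ the number $ns+k$. For $u\neq1$, the
weight $w(u)$ is the number of the last box of $u$, and $C(u)$ lists
the columns whose first vacant box has a smaller number. Lemma
\ref{lem:exchange} says that the last box may be moved to any of these
places. This is the exchange rule for squarefree stable ideals
\cite{AHH}, restricted to diagrams. If the boxes are ordered by columns
instead of rows, the same rule defines the stable ideals of \cite{EK},
and the proof of Theorem \ref{thm:main} becomes a version of the usual
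argument for them. The new point here is that ordering by rows brings
symmetric shifted ideals within reach of that argument. Section
\ref{sec:quotients} uses no property of $I$ other than Lemma
\ref{lem:exchange}.

\subsection*{Koszul cycles}
The device of lifting a class by taking a boundary in a larger complex
is also classical. The cycles in Corollary \ref{cor:betti} are modeled
on those of Aramova and Herzog \cite{AH} for stable ideals; see
\cite{Zo} for monomial cycles in the symmetric shifted case. The cycles
in Theorem \ref{thm:equivariant} are of the kind that appears in the
homology of the near-cones of Bj\"orner and Kalai \cite{BK}.

\end{document}
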